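\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\pslc}{\mathrm{PSL}_2\C}
\newcommand{\slc}{\mathrm{SL}_2\C}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Diff}{\mathrm{Diff}_0(S)}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Spheres of branched $\cp$-structures]{Spheres of branched complex projective structures\\ with non-elementary holonomy}
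\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex projective structures, holonomy fibres, asphericity, grafting, bubbling.}
\subjclass[2020]{57M50, 30F60, 55Q52}

\begin{abstract}
Let $S$ be a closed surface of genus $g\geq 2$ and let $\rho:\pi_1(S)\to\pslc$ be any non-elementary representation. We prove that the moduli space of branched complex projective structures on $S$ with holonomy $\rho$ and $k\geq 2$ branch points is never aspherical: if it is non-empty, then its second homotopy group contains $\Z^{2g}$. For even $k$ we also prove that its rational homology in degree $k$ is infinite-dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A complex projective structure on a surface $S$ is an atlas of charts with values in $\cp$ and changes of coordinates in $\pslc$. It is called branched if the charts are allowed to be finite branched covers. Gallo--Kapovich--Marden proved in \cite{GKM} that, if $S$ is closed of genus $g\geq2$, then every non-elementary representation $\rho:\pi_1(S)\to\pslc$ is the holonomy of such a structure. It is then natural to try to describe the space $\M_{k,\rho}$ of all structures with holonomy $\rho$ and $k$ branch points, counted with multiplicity.

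For $k=0$ this is a discrete set, which was described in terms of grafting by Goldman \cite{GO} when $\rho$ is quasi-Fuchsian, and by Baba \cite{BA} when $\rho$ is purely loxodromic. In general it is a complex manifold of dimension $k$, by work of Calsamiglia--Deroin--Francaviglia \cite{CDF}. For quasi-Fuchsian $\rho$ and even $k>0$ they proved that it is connected, and Ruffoni showed in \cite{R} that a dense open subset of $\M_{2,\rho}$ consists of bubblings of unbranched structures. In \cite[\S1.1]{CDF} the study of the higher homotopy and homology groups is singled out as the next problem, together with the following.\par
\vspace{.3cm}
\noindent\textbf{Question}: {\it If $\rho$ is quasi-Fuchsian, is $\M_{k,\rho}$ a $K(\pi,1)$?}\par
\vspace{.3cm}
It is observed there that, if $\rho$ is the monodromy of a holomorphic connection on a trivial bundle, then $\M_{2g-2,\rho}$ contains an essential rational curve. Fuchsian monodromies of this kind were found by Biswas--Dumitrescu--Heller--Heller \cite{BDHH}, and Lin--Markovi\'c \cite{LM} proved that every discrete faithful representation occurs. So the answer is negative for $k=2g-2$. This mechanism is not available for $k<2g-2$, because then $\M_{k,\rho}$ is immersed in Teichm\"uller space (see \cite{CDF}) and contains no rational curves. Our main result answers the question for every number of branch points and every non-elementary holonomy (see Theorems \ref{t_spheres} and \ref{t_homology} below).

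\begin{theorem}\label{t_main}
Let $\rho:\pi_1(S)\to\pslc$ be non-elementary and let $k\geq 2$ be such that $\M_{k,\rho}$ is non-empty.
\begin{enumerate}
\item Some component of $\M_{k,\rho}$ has second homotopy group containing $\Z^{2g}$.
\item If $k$ is even, then some component of $\M_{k,\rho}$ has infinite-dimensional rational homology in degree $k$.
\end{enumerate}
In particular, if $\rho$ is quasi-Fuchsian and $k\geq2$ is even, then $\M_{k,\rho}$ is neither a $K(\pi,1)$ nor homotopy equivalent to a finite complex.
\end{theorem}

The bound $k\geq2$ is sharp, since the components of $\M_{0,\rho}$ are points and those of $\M_{1,\rho}$ are open Riemann surfaces. Only two branch points move along the spheres we construct, so they are already present in the space $\M_{2,\rho}$ studied in \cite{R}. The question is compared in \cite{CDF} to the Kontsevich--Zorich conjecture on strata of abelian differentials, which was recently disproved in \cite{CHQY} by different methods. We do not compute the full homotopy type of $\M_{k,\rho}$, and we do not settle the other problem raised in \cite{CDF}, that of listing its components for a general $\rho$.

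The proof borrows several ideas. Building structures out of triangles and lunes goes back to Thurston (see \cite{KT} and \cite{GM}), and large graftings are compared to half-translation surfaces in \cite{BG}. We parametrise branch points by divisors on a double cover, which are a version of the Baker--Akhiezer divisors of Higgs bundles; their relation to bubbling is studied in \cite{DFT}. The passage from divisors to spaces of continuous maps follows Segal \cite{SE}. The cocycles used in (2) are modelled on the realisation of a grafting by a bubbling and a debubbling in \cite[Theorem 5.1]{CDF}.

The paper is organised as follows. Section \ref{s_bps} collects definitions, two lemmas on small bubbles, and the Hopf invariants which will detect our spheres. In Section \ref{s_decomposition} we construct, for every $\rho$, structures whose developing map is close to an exponential outside finitely many disks. Section \ref{s_config} shows that configurations of points on a double cover of this region give families of branched structures, and finds essential spheres among configurations of two points. Section \ref{s_spheres} contains the proof of Theorem \ref{t_main}.

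\section{Branched complex projective structures}\label{s_bps}
Throughout the paper $S$ is a closed, connected and oriented surface of genus $g\geq2$, and $\rho:\pi_1(S)\to\pslc$ is non-elementary, i.e.\ it has no finite orbit in $\mathbb H^3\cup\cp$. We denote by $P_\rho$ the associated flat $\cp$-bundle over $S$, and by $\Sec$ the space of its continuous sections. These are the same as continuous $\rho$-equivariant maps $\widetilde S\to\cp$.

\begin{definition}
A \textbf{developing pair} $(J,f)$ consists of a complex structure $J$ on the oriented surface $S$ and a non-constant $\rho$-equivariant $J$-holomorphic map $f:\widetilde S\to\cp$. Its branch points are the points of $S$ over which $f$ is critical, counted with multiplicity. Let $\widetilde\M_{k,\rho}$ be the space of pairs with $k$ branch points, with the $C^\infty$ topology, and let $\M_{k,\rho}$ be its quotient by the group $\Diff$ of diffeomorphisms isotopic to the identity.
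\end{definition}

Since $\rho$ has trivial centraliser, this is the usual moduli space of marked branched complex projective structures with holonomy $\rho$ (see \cite[Appendix]{CDF} and \cite[\S2]{R}). We will use the following known facts.

\begin{theorem}\label{t_facts}
\
\begin{enumerate}
\item \textup{(\cite[Appendix]{CDF})} $\M_{k,\rho}$ is a complex manifold of dimension $k$. Near a structure with simple branch points, their developed images are local coordinates. In particular $\M_{0,\rho}$ is discrete.
\item \textup{(\cite[\S11]{GKM})} If $\M_{k,\rho}\neq\varnothing$, then $k$ is even if and only if $\rho$ lifts to $\slc$.
\item \textup{(\cite{EE})} $\Diff$ is contractible and acts freely and properly on the space of complex structures, which is a trivial principal bundle over Teichm\"uller space.
\end{enumerate}
\end{theorem}

We say that $k$ has the \textbf{right parity} if it satisfies the condition in (2). By (3) we have $\widetilde\M_{k,\rho}\cong\M_{k,\rho}\times\Diff$. So the two spaces have the same homotopy groups, and we can study them through the map $\widetilde\M_{k,\rho}\to\Sec$ which forgets $J$.

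\subsection{Grafting and bubbling}
Let $\Lambda\in\C$ with $\re\Lambda\neq0$. A \textbf{cylinder of period $\Lambda$} in a structure $\sigma$ is an embedded annulus which is isomorphic to the quotient by $\Lambda\Z$ of a strip in $\C$ parallel to $\Lambda$, with developing map $e^w$. \textbf{Grafting} along its core means lengthening the strip by translating one of its sides outwards by $\pm2\pi i$. \textbf{Bubbling} along an injectively developed arc means cutting along it and inserting a copy of $\cp$ cut along the developed arc; this creates a simple branch point at each endpoint. Both surgeries preserve the holonomy.

\begin{definition}
A sequence of developing pairs $(J_i,f_i)$ \textbf{converges away from} a finite set $X\subset S$ to a developing pair $(J,f)$ if $J_i\to J$ smoothly on $S$, and $f_i\to f$ smoothly on compact sets which avoid the preimage of $X$.
\end{definition}

The limit is allowed to have fewer branch points.

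\begin{lemma}\label{l_limits}
Suppose that $(J_i,f_i)$ and $(J_i',f_i')$ define the same structure for each $i$, and converge away from finite sets to $(J,f)$ and $(J',f')$. Then a subsequence of the identifications $\varphi_i\in\Diff$ converges to an identification of $(J,f)$ with $(J',f')$.
\end{lemma}
\begin{proof}
A subsequence converges to some $\varphi$ by properness of the action on complex structures. The identity $f_i=f_i'\circ\varphi_i$ passes to the limit outside a discrete set, hence everywhere.
\end{proof}

\begin{lemma}\label{l_smallbubbles}
Suppose that $(J_i,f_i)\in\widetilde\M_{2m,\rho}$ converges away from $\{x_1,\dots,x_m\}$ to an unbranched structure $\sigma=(J,f)$. Suppose that for each $j$ two branch points converge to $x_j$, and that their developed images converge to that of $x_j$. Then for large $i$ the structure $(J_i,f_i)$ is the bubbling of $\sigma$ along $m$ short arcs near the $x_j$, whose endpoints develop to the branch values of $f_i$.
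\end{lemma}
\begin{proof}
Let $D$ be a small disk around $x_j$ on which $f$ is injective. For large $i$ the curve $f_i(\partial D)$ is a Jordan curve; let $D'$ be the side containing $f(x_j)$. Gluing $\cp\setminus D'$ to $D$ we get a branched cover of $\cp$ by a sphere with two branch points, hence of degree two. Such a cover is determined by its branch values, and consists of two copies of $\cp$ glued along a slit joining them, which can be taken in $D'$. So $D$ is the bubbling of $D'$ along this slit. Replacing each $D$ by $D'$ we obtain unbranched structures which converge to $\sigma$, and are therefore eventually equal to it by Theorem \ref{t_facts}(1).
\end{proof}

\begin{rmk}\label{r_joukowski}
The proof shows that a bubbling along a short arc depends only on the endpoints of the arc. In a projective chart $z$, the bubbling between $\pm2\sqrt\varepsilon$ is represented by the developing map $z+\chi(z)\varepsilon/z$, where $\chi$ is a cutoff function. Hence bubblings of $\sigma$ along shrinking arcs have representatives which converge to $\sigma$ away from the limits of the arcs.
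\end{rmk}

\subsection{Hopf invariants}\label{s_hopf}
Fix $x_*\in S$ and let $\Sec_*\subset\Sec$ consist of the sections with a given value at $x_*$. Let $\delta$ be a loop based at $x_*$. The bundle $P_\rho$ is trivial along $\delta$, so restriction to $\delta$ maps $\Sec$ to the free loop space $L\cp$ and $\Sec_*$ to the based loop space $\Omega\cp$. We obtain a homomorphism
\[
h_\delta:\pi_2(\Sec_*)\to\pi_2(\Omega\cp)=\pi_3(\cp)=\Z .
\]
Concretely, a sphere in $\Sec_*$ gives a map $S^2\times[0,1]\to\cp$ which is constant on the boundary, and $h_\delta$ is the linking number of the preimages of two regular values.

\begin{lemma}\label{l_hopf}
If $h_\delta(\varphi)\neq0$, then $\varphi$ is non-trivial in $\pi_2(\Sec)$.
\end{lemma}
\begin{proof}
The fibration $\Omega\cp\to L\cp\to\cp$ has connected fibre and a section, given by constant loops. So $\pi_2(\Omega\cp)\to\pi_2(L\cp)$ is injective.
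\end{proof}

\section{Geometric decomposition in non-elementary holonomy}\label{s_decomposition}
Fix an integer $d\geq0$ of the right parity. In this section we construct structures $\sigma_L\in\M_{d,\rho}$, depending on a large integer $L$, which decompose into triangles, wide lunes and long cylinders. The starting point is the following result. It is proved in \cite[Part A]{GKM}, except for a family of representations in genus two which is treated in \cite[Theorem 1.4, Proposition 5.1]{LF}; see also \cite[\S2.2]{DLS}.

\begin{theorem}\label{t_pants}
There is a pants decomposition of $S$ such that $\rho$ is loxodromic on every cuff and non-elementary on every pair of pants.
\end{theorem}

\subsection{Triangles and lunes}
Regard the interior of a pair of pants $\Pi$ as a thrice-punctured sphere, and divide it into two ideal triangles, each with a vertex at every puncture. Each ideal vertex of the lifted triangulation has a cyclic stabiliser. Let $\gamma$ be the generator which turns counterclockwise around the vertex, and label the vertex with the attracting fixed point of $\rho(\gamma)$. The stabilisers of the two ends of an edge generate $\pi_1(\Pi)$, so their labels are distinct by Theorem \ref{t_pants}. We realise each triangle as the hyperbolic ideal triangle spanned by its three labels, in the round disk whose boundary meets them in the positive order.

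A \textbf{lune} of angle $\theta>0$ is a strip $0\leq\im w\leq\theta$ with developing map $g(e^w)$, where $g\in\pslc$. The sides of the two triangles adjacent to an edge $e$ are circular arcs with the same endpoints, so they can be joined by a lune. Its angle is $\theta_e=\theta_e^0+2\pi n_e$, where $\theta_e^0\in(0,2\pi]$ is determined by $\rho$ and $n_e\geq0$ is an arbitrary integer. Doing this equivariantly gives a projective structure on the interior of $\Pi$ with the prescribed holonomy.

In one triangle of one pair of pants we also choose $d$ disjoint geodesic rays going to the same vertex, and bubble along them. Each ray creates one simple branch point, and inserts a lune of angle $2\pi$ near the vertex.

Now fix a vertex, with its generator $\gamma$, and choose the coordinate $z$ on $\cp$ so that $\rho(\gamma)(z)=\lambda z$ with $|\lambda|<1$. Let $\Theta$ be the sum of the angles of the lunes around the corresponding puncture. Since triangles have zero angles, $\Lambda=\log|\lambda|+i\Theta$ is a logarithm of $\lambda$. Define
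\[
h(w)=\re w-\frac{\re\Lambda}{\Theta}\im w,\qquad\text{so that}\quad h(w+\Lambda)=h(w).
\]

\begin{lemma}\label{l_ends}
There is $R>0$, independent of the integers $n_e$, such that a neighbourhood of the puncture is isomorphic to $\{h<-R\}/\Lambda\Z$ with developing map $z=e^w$.
\end{lemma}
\begin{proof}
The triangles and lunes at the vertex form a bi-infinite chain, made of the translates by $\gamma$ of a finite chain. The pieces of the finite chain are bounded by circular arcs through $0$ which do not depend on the $n_e$. Take $r>0$ so small that each arc crosses each circle $|z|=r'\leq r$ once. The function $w=\log z$ maps the tip of the finite chain bijectively onto the region of $\{\re w<\log r\}$ between two graphs over the real axis. We normalise $w$ so that the first graph is at bounded distance from $\im w=0$; the second one is its translate by $\Lambda$. On this region $h-\re w$ is bounded independently of the $n_e$. Its translates by $\Lambda\Z$ therefore tile a half-plane $\{h<-R\}$ as required.
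\end{proof}

\subsection{Gluing the pairs of pants}
On the two sides of a cuff the counterclockwise generators are inverse to each other. So the two coordinates can be taken to be $z$ and $1/z$, the multiplier $\lambda$ is the same, and the two values of $\Theta$ agree modulo $2\pi$.

We want them to be equal, say to $\arg\lambda+2\pi N_\gamma$ for an integer $N_\gamma$. In a pair of pants $\Pi$ with cuffs $\gamma_1,\gamma_2,\gamma_3$ and edges $e_1,e_2,e_3$ this is a system
\[
n_{e_2}+n_{e_3}=N_{\gamma_1}+b_1,\qquad n_{e_3}+n_{e_1}=N_{\gamma_2}+b_2,\qquad n_{e_1}+n_{e_2}=N_{\gamma_3}+b_3,
\]
with integer constants $b_j$. It has an integer solution exactly when $\sum_j(N_{\gamma_j}+b_j)$ is even. Each cuff occurs twice and the dual graph is connected, so these conditions can be met simultaneously if and only if the sum of all the constants is even. This sum equals $-d$ plus a number independent of $d$, so there are solutions for all $d$ in one class modulo $2$. The gluing below turns a solution into a structure with $d$ branch points, hence this class is the right parity by Theorem \ref{t_facts}(2).

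Fix a solution and add a large integer $L$ to every $n_e$. This gives another solution, with
\[
\theta_e=2\pi L+O(1),\qquad\Lambda=4\pi iL+O(1).
\]
Let $w$ and $w'$ be the coordinates of Lemma \ref{l_ends} on the two sides of a cuff. Since $h(2\pi i)$ is non-zero and $O(1/L)$, there is an integer $n$ with $|h(2\pi in)+L|\leq1$. The identification $w=-w'+2\pi in$ matches the two developing maps and the two actions of the cuff. We truncate the first end along $h(w)=-L/2$, truncate the second one along the corresponding line, and glue them by this identification. Doing so equivariantly for all cuffs we obtain a structure $\sigma_L\in\M_{d,\rho}$. Along each cuff it contains the cylinder
\[
C_\gamma=\{|h(w)+L/2|\leq L/6\}/\Lambda\Z .
\]

\subsection{The limit ribbon}
Let $\Sigma$ be a compact surface with smooth boundary, with an atlas whose changes of coordinates are of the form $u\mapsto\pm u+c$. Let $\hS\to\Sigma$ be the double cover on which $du$ is well defined, and let $\iota$ be its deck involution. A function $F:\hS\to\cp$ is \textbf{odd} if $F\circ\iota=1/F$. Odd functions are the sections of the $\cp$-bundle
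\[
P_\infty=(\hS\times\cp)\big/\,(x,\zeta)\sim(\iota x,1/\zeta).
\]

\begin{proposition}\label{p_ribbon}
There is a surface $\Sigma$ as above and, for a sequence $L\to\infty$, there are embeddings $\psi_L:\Sigma\to S$ and smooth isomorphisms of $\cp$-bundles $\Phi_L:P_\infty\to\psi_L^*P_\rho$ with the following properties.
\begin{enumerate}
\item The complement of $\psi_L(\Sigma)$ consists of $4g-4$ disks, which contain all the branch points of $\sigma_L$. The cover $\hS\to\Sigma$ is non-trivial over each boundary circle.
\item $\Phi_L$ sends the constant function $1$ to the developing section of $\sigma_L$.
\item Each point of $\hS$ has a neighbourhood on which, in a flat trivialisation of $P_\rho$,
\begin{equation}\label{e_local}
\Phi_L(x,\zeta)=e^{w_L(x)}\cdot m_L(x)(\zeta).
\end{equation}
Here $w_L$ is holomorphic for $\sigma_L$, the $m_L(x)$ are M\"obius transformations fixing $1$, and $dw_L/L\to du$ and $m_L\to\mathrm{id}$ in the $C^\infty$ topology.
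\end{enumerate}
\end{proposition}
\begin{proof}
On the lune of an edge $e$ choose the coordinate $w_e$, with $0\leq\im w_e\leq\theta_e$, so that the developing map is $g_e(e^{w_e})$ with $g_e$ independent of $L$. Let $R_e$ be the part of the strip $|\im w_e-\theta_e/2|\leq L$ lying between the cylinders at the two tips of the lune; up to a bounded error it is given by $|\re w_e|\leq L/3$. The union of the $C_\gamma$ and the $R_e$ has one complementary disk for each of the $4g-4$ triangles, and it avoids the branch points.

On each piece the developing map has the form $g(e^w)$, and we trivialise $P_\rho$ by $\zeta\mapsto g(\zeta e^w)$. The developing section is $\zeta=1$. Adding a constant to $w$ does not change $\zeta$, and replacing $w$ by $-w$ replaces $\zeta$ by $1/\zeta$.

Near an end of $R_e$ the coordinate $w$ of the adjacent cylinder is also defined. Choose signs so that $z=e^w$ and $z_e=e^{w_e}$ both vanish at the tip of the lune. Then $z=\kappa z_e/(1-\varepsilon z_e)$ with $\kappa,\varepsilon$ independent of $L$, so that
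\[
w=w_e+\mathrm{const}-\log(1-\varepsilon z_e),\qquad \zeta=\frac{(1-\varepsilon z_e)\,\zeta_e}{1-\varepsilon z_e\zeta_e}.
\]
Where $\re w_e\leq-L/4$ we have $|z_e|\leq e^{-L/4}$. There $w-w_e$ is constant and $\zeta=\zeta_e$, up to errors which are exponentially small together with all their derivatives.

Now divide all coordinates by $L$. Each $C_\gamma$ converges to a Euclidean cylinder of height $1/3$ and circumference $4\pi$. Each $R_e$ converges to a rectangle with sides $2/3$ and $2$. Two rectangles are attached to each boundary circle of each cylinder, at opposite points, and along a subsequence their positions converge. Let $\Sigma$ be the limit surface, slightly shrunk to round off its corners. We obtain $\psi_L$ and $\Phi_L$ by interpolating between the two coordinates, and between the two trivialisations through M\"obius transformations fixing $1$, on the regions $L/4\leq|\re w_e|\leq 3L/10$. This gives (2) and (3).

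Finally, if $\re u$ decreases towards one tip of a lune, then it increases towards the other one. A loop around a triangle runs along three lunes, so it changes the sign of $du$. This completes (1).
\end{proof}

\section{Mirror-free configurations}\label{s_config}
We keep the notation of Proposition \ref{p_ribbon}. Let $\overline\Sigma$ be the closed surface of genus $g$ obtained by capping off $\Sigma$; we call the caps \textbf{holes}. Fix a closed collar $N$ of $\partial\Sigma$, let $\Sigma_0=\Sigma\setminus N$, and denote their preimages in $\hS$ by $\widehat N$ and $\hS_0$.

\begin{definition}
An effective divisor $y=x_1+x_2$ on $\hS_0$ is \textbf{mirror-free} if $x_1\neq\iota x_2$. We denote by $B\subset\mathrm{Sym}^2\hS_0$ the complex surface formed by these divisors.
\end{definition}

Notice that $x_1=x_2$ is allowed. We first find spheres in $B$, and then transport them to $\M_{d+2,\rho}$.

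\subsection{Spheres of configurations}
Fix a point $x_*$ in one hole. A \textbf{test loop} is a simple loop $\delta$ in $\overline\Sigma$ based at $x_*$ which meets $\Sigma$ in a single arc, and $\Sigma_0$ in a single subarc. Let $\delta^+$ be a lift of this arc to $\hS$ and let $\delta^-=\iota\delta^+$. The set
\[
W_\delta=\{\delta^+(t)+\delta^-(t')\in B\ :\ t<t'\}
\]
is a properly embedded surface in $B$, because the divisors with $t=t'$ are not mirror-free. We co-orient it by the normal directions of $\delta^+$ and $\delta^-$, in this order, so that it has an intersection number with $2$-cycles of $B$.

\begin{proposition}\label{p_spheres}
There are test loops $\delta_1,\dots,\delta_{2g}$ and classes $\varphi_1,\dots,\varphi_{2g}\in\pi_2(B)$ such that the matrix $(W_{\delta_j}\cdot\varphi_i)$ is invertible over $\Z$.
\end{proposition}
\begin{proof}
Choose test loops $\delta_j$ which form a basis of $H_1(\overline\Sigma)$, and oriented simple closed curves $c_i\subset\Sigma_0$ which form another basis. Pushing $c_i$ across a hole if necessary, we may assume that it lifts to $\hS$. It is enough to construct, for $c=c_i$, a sphere $\varphi$ with $W_\delta\cdot\varphi=\delta\cdot c$ for each $\delta=\delta_j$. All choices below are in general position with respect to the $\delta_j$, and all spheres will be based at $2x_0$, where $x_0$ is a lift of a fixed point $x\in\Sigma_0$ lying on none of the curves.

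Let $A$ be a thin annulus around $c$, with left and right boundary curves $c_l$ and $c_r$ oriented like $c$. Its preimage is $\widetilde A\sqcup\iota\widetilde A$, where $\widetilde A$ has boundary $\tilde c_l\cup\tilde c_r$. The surface $\Sigma_0\setminus A$ is connected, so it contains four simple arcs issuing from $x$, and otherwise disjoint, with the following properties. Two of them end on $c_l$ and, with a subarc of $c_l$, bound a disk containing exactly one hole. The other two do the same with $c_r$. By Proposition \ref{p_ribbon}(1) their lifts starting at $x_0$ can be named so that
\[
\lambda\text{ ends on }\tilde c_l,\qquad \lambda'\text{ on }\tilde c_r,\qquad \mu\text{ on }\iota\tilde c_r,\qquad \mu'\text{ on }\iota\tilde c_l .
\]
Consider the loops at $x_0$
\[
\alpha=\lambda\,\tilde c_l\,\lambda^{-1},\quad \beta=\mu\,(\iota\tilde c_r)\,\mu^{-1},\quad \alpha'=\lambda'\,\tilde c_r\,\lambda'^{-1},\quad \beta'=\mu'\,(\iota\tilde c_l)\,\mu'^{-1}.
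\]
A loop $a$ at $x_0$ which avoids $\iota x_0$ defines a class $[a]=[a+x_0]\in\pi_1(B,2x_0)$. If two loops satisfy $a\cap\iota b=\varnothing$, then $(s,t)\mapsto a(s)+b(t)$ is a torus $a\times b$ in $B$, so $[a]$ and $[b]$ commute. The projections of $\alpha$ and $\beta$ meet only at $x$, and so do those of $\alpha'$ and $\beta'$. Hence we have tori $T=\alpha\times\beta$ and $T'=\alpha'\times\beta'$ in $B$.

The set $Y=\lambda\cup\lambda'\cup\widetilde A$ projects injectively to $\Sigma$, so it is disjoint from $\iota Y$. Therefore the classes of any two loops in $Y$ commute. Since $\alpha$ and $\alpha'$ are conjugate in $\pi_1(Y,x_0)$, we get $[\alpha]=[\alpha']$. The same argument applied to $\mu\cup\mu'\cup\iota\widetilde A$ gives $[\beta]=[\beta']$. So $T$ and $T'$ agree on the $1$-skeleton after a homotopy, and their $2$-cells form a sphere $\varphi$ homologous to $T-T'$.

It remains to compute. The points where a torus $a\times b$ meets $W_\delta$ are of two kinds:
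\begin{itemize}
\item[(I)] $a$ crosses $\delta^+$ at $t$, and $b$ crosses $\delta^-$ at some $t'>t$;
\item[(II)] $b$ crosses $\delta^+$ at $t$, and $a$ crosses $\delta^-$ at some $t'>t$.
\end{itemize}
With a suitable orientation convention, the sign is the product of the signs of the two crossings in case (I), and its opposite in case (II). The arcs $\lambda,\lambda',\mu,\mu'$ are travelled once in each direction, so their contributions cancel. Two different passages of $\delta$ through $A$ contribute equally to $T$ and $T'$. So we only need to look at pairs of crossings belonging to the same passage.

Suppose that the passage goes from left to right. If $\delta^+$ runs in $\widetilde A$, we get a point of type (I) for $T$ and none for $T'$. If $\delta^+$ runs in $\iota\widetilde A$, we get a point of type (II) for $T'$ and none for $T$. In both cases the contribution to $T-T'$ is $+1$. For a passage from right to left the roles of $T$ and $T'$ are exchanged, and the contribution is $-1$. Hence $W_\delta\cdot\varphi=\delta\cdot c$.
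\end{proof}

\subsection{From configurations to odd functions}
Let $U$ be the universal cover of $\mathrm{Sym}^2\hS_0$. Let $K$ be a wedge of $2g$ spheres, mapped to $B$ by representatives of the $\varphi_i$. We lift this map to $U$, and use the same letter $y$ for a point of $K$ or $U$ and for the corresponding divisor.

\begin{lemma}\label{l_functions}
There are holomorphic functions $f_y$ on $\hS$, depending holomorphically on $y\in U$, with the following properties. The divisor of $f_y$ is $y$. On $\widehat N$ the odd function $F_y=f_y/(f_y\circ\iota)$ has a logarithm $G_y$, continuous in $y$, such that $G_y\circ\iota=-G_y$.
\end{lemma}
\begin{proof}
Thicken $\hS$ to an open Riemann surface $\hS'$ which retracts onto it. The manifold $U\times\hS'$ is Stein, and $H^2(U\times\hS';\Z)=H^2(U;\Z)$ because $U$ is simply connected and $\hS'$ has the homotopy type of a graph. The divisor $\{(y,x):x\in y\}$ misses $U\times\{x\}$ for $x\in\widehat N$. So its Chern class vanishes, and it is the divisor of a holomorphic function $f_y(x)$.

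The winding numbers $n_b$ of $f_y$ along the boundary circles $b$ of $\hS$ do not depend on $y$, and their sum is $2$. Any collection of integers with sum zero is the collection of winding numbers of a nowhere vanishing holomorphic function on $\hS'$. Multiplying by such a function, we may assume that all the $n_b$ are even.

Each component of $\widehat N$ is an $\iota$-invariant annulus. Lift $\iota$ to a map $\tau$ of its universal cover whose square is the positive generator of the deck group, so that $\log f_y\circ\tau^2=\log f_y+2\pi in_b$. Then
\[
G_y=\log f_y-\log f_y\circ\tau+\pi in_b
\]
does not depend on the branch of the logarithm and satisfies $G_y\circ\tau=-G_y$. So it descends to the annulus, and $e^{G_y}=F_y$ because $n_b$ is even.
\end{proof}

Fix a smooth function $\chi:\Sigma\to[0,1]$ equal to $1$ near the closure of $\Sigma_0$ and to $0$ near $\partial\Sigma$. For $y\in K$ define $F^\flat_y$ to be $F_y$ on $\hS_0$ and $\exp(\chi G_y)$ on $\widehat N$. It is an odd function equal to $1$ near the boundary. Its zeros are $y$ and its poles are $\iota y$.

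\begin{lemma}\label{l_linking}
Let $\delta$ be a test loop and let $\varphi:S^2\to K$ be a sphere. The Hopf invariant of the map $(p,t)\mapsto F^\flat_{\varphi(p)}(\delta^+(t))$ is $\pm W_\delta\cdot\varphi$, with a sign independent of $\varphi$.
\end{lemma}
\begin{proof}
Put the sphere in general position in $B$. The preimages of $0$ and $\infty$ in $S^2\times[0,1]$ are the curves $\{\delta^+(t)\in\varphi(p)\}$ and $\{\delta^-(t)\in\varphi(p)\}$. Their linking number is the signed number of crossings, in the projection to $S^2$, at which the first curve passes under the second. These crossings are exactly the points of $\varphi^{-1}(W_\delta)$. Near a simple zero $x_1$ the function $F_y$ is $x-x_1$ times a unit, and likewise $1/F_y$ near a simple pole. So the projections of the two curves are co-oriented by the normal directions of $\delta^+$ and $\delta^-$, and the signs agree with those of the intersection up to a global factor.
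\end{proof}

\subsection{From odd functions to projective structures}
Through $\Phi_L$ an odd function equal to $1$ near the boundary defines a section of $P_\rho$, which we extend over the holes by the developing section of $\sigma_L$.

\begin{proposition}\label{p_realise}
For large $L$ there is a continuous map $K\to\widetilde\M_{d+2,\rho}$ whose sections agree with that of $\sigma_L$ over the holes, and are homotopic, as a family relative to the holes, to the sections defined by the $F^\flat_y$.
\end{proposition}
\begin{proof}
The bundle $P_\infty$ is the projectivisation of the holomorphic vector bundle $E$ on $\Sigma$ whose sections are the pairs $v=(v_1,v_2)$ of functions on $\hS$ with $v_2=v_1\circ\iota$. For $y\in K$ the section $v_y=(f_y,f_y\circ\iota)$ is holomorphic, and it vanishes nowhere because $y$ is mirror-free.

Let $J_L$ be the complex structure induced on $\Sigma$ by $\sigma_L$. By Proposition \ref{p_ribbon}(3) it converges to that of $\Sigma$. Lift the maps $m_L$ in \eqref{e_local} to matrices $\widetilde m_L\in\slc$ close to the identity, and call $v$ \textbf{$L$-holomorphic} if $\widetilde m_Lv$ is $J_L$-holomorphic. Two local expressions \eqref{e_local} differ by a holomorphic family of M\"obius transformations, so this condition is well defined. It implies that $\Phi_L(v_1/v_2)$ is a holomorphic section of $P_\rho$. After projecting to forms of type $(0,1)$ for the limit structure, it is an equation $\bar\partial_Lv=0$, where
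\[
\bar\partial_L:C^{2,1/2}(\Sigma,E)\to C^{1,1/2}(\Sigma,\Lambda^{0,1}\otimes E)
\]
converges in norm to the operator $\bar\partial$ of $E$. Since $\Sigma$ has non-empty boundary, $\bar\partial$ has a bounded right inverse $I$. For large $L$ the operator $\bar\partial_LI$ is invertible, and
\[
v_{y,L}=v_y-I(\bar\partial_LI)^{-1}\bar\partial_Lv_y
\]
is $L$-holomorphic. It converges to $v_y$ in $C^{2,1/2}$, uniformly for $y\in K$. By elliptic regularity it depends continuously on $y$ in the $C^\infty$ topology in the interior of $\Sigma$.

For large $L$ the section $v_{y,L}$ vanishes nowhere and defines an odd function $F_{y,L}$ close to $F_y$. On $\widehat N$ this has a logarithm $G_{y,L}$ close to $G_y$, with $G_{y,L}\circ\iota=-G_{y,L}$. Cutting off as before we get odd functions $F^\flat_{y,L}$ which are uniformly close to the $F^\flat_y$, hence homotopic to them as a family. Let $s_{y,L}$ be the corresponding section of $P_\rho$.

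Over $N$ the functions $F^\flat_{y,L}$ take values in a compact subset of $\C^*$ and are bounded in $C^1$. By \eqref{e_local} the section $s_{y,L}$ is locally the exponential of
\[
w_L+\log m_L(F^\flat_{y,L}),
\]
whose differential is $L(du+o(1))$. So over $N$ it is an orientation-preserving local diffeomorphism, and we pull back the complex structure of $\cp$ by it. Near the closure of $\Sigma_0$ and near the holes $s_{y,L}$ is holomorphic for $\sigma_L$, and there we keep the complex structure of $\sigma_L$. The two definitions agree where both apply, so we obtain a developing pair which depends continuously on $y$.

There are $d$ branch points in the holes and none in $N$. Over $\Sigma_0$, writing $\widetilde m_Lv_{y,L}=(V_1,V_2)$, the branch points are the zeros of the $J_L$-holomorphic form
\[
\frac1L\big(V_2\,dV_1-V_1\,dV_2+V_1V_2\,dw_L\big).
\]
As $L\to\infty$ this converges uniformly to $f_y\cdot(f_y\circ\iota)\,du$, whose zeros on $\hS$ are $y+\iota y$. Comparing winding numbers around these zeros, and using compactness of $K$, we find exactly two branch points in $\Sigma_0$ for all large $L$ and all $y$.
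\end{proof}

\section{Spheres everywhere}\label{s_spheres}
We can now prove the first part of Theorem \ref{t_main}.

\begin{theorem}\label{t_spheres}
Let $\rho$ be non-elementary and let $k\geq2$ have the right parity. Then there is a component $\M$ of $\M_{k,\rho}$ and a subgroup $\Z^{2g}\subset\pi_2(\M)$ which injects into $\pi_2(\Sec)$.
\end{theorem}
\begin{proof}
Take $d=k-2$ and $L$ large. Extend $\psi_L$ to a homeomorphism $\overline\Sigma\to S$, and use it to regard the test loops as loops in $S$. Proposition \ref{p_realise} gives a map $K\to\widetilde\M_{k,\rho}$ whose sections all lie in $\Sec_*$. The $2g$ spheres of $K$ define a homomorphism from $\Z^{2g}$ to the second homotopy group of one component.

Along a test loop $\delta$ we trivialise $P_\rho$ by $\Phi_L$ over $\delta^+$. We extend this trivialisation across the hole so that the developing section of $\sigma_L$ is still the constant $1$; this is possible since the stabiliser of $1$ in $\pslc$ is connected. By Proposition \ref{p_realise} and Lemma \ref{l_linking} the invariant $h_{\delta_j}$ of the $i$-th sphere is $\pm W_{\delta_j}\cdot\varphi_i$, with a sign independent of $i$. By Proposition \ref{p_spheres} every non-zero integer combination of the spheres has $h_{\delta_j}\neq0$ for some $j$. It is then non-trivial in $\pi_2(\Sec)$ by Lemma \ref{l_hopf}.
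\end{proof}

\subsection{Walking along a cylinder with bubbles}
We turn to the second part of Theorem \ref{t_main}. The cycles will be formed by small bubbles, and they will be detected by families in which a bubble opens up, goes around a cylinder and closes again, leaving a grafting behind.

\begin{theorem}\label{t_homology}
Let $\rho$ be non-elementary and liftable to $\slc$, and let $k=2m\geq2$. Then there is a component $\M$ of $\M_{k,\rho}$ such that $H_k(\M;\Q)$ is infinite-dimensional.
\end{theorem}
\begin{proof}
Some cuff in Theorem \ref{t_pants} is non-separating. So Section \ref{s_decomposition}, with $d=0$, provides an unbranched structure containing a cylinder of period $\Lambda$ with non-separating core. Let $\tau_n$ be obtained from it by grafting $n$ times along this cylinder. The modulus of the cylinder tends to infinity with $n$, so each structure occurs only finitely many times in this sequence. Hence infinitely many $n$ are \textbf{terminal}, meaning that $\tau_{n'}\neq\tau_n$ for all $n'>n$.

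\smallskip
\emph{The cocycles.} Let $q(w)=\exp(2\pi iw/\Lambda)$. For a point $a$ on a core geodesic of the cylinder and $s\in[0,1]$ set
\[
F_{a,s}(w)=\frac{1-q(w-a)}{1-q(w-a-s\Lambda)}.
\]
This is the constant $1$ for $s=0,1$. For $0<s<1$ the critical points of $e^wF_{a,s}$ are the zeros of $1+F'_{a,s}/F_{a,s}$. This is a rational function of $q$ of degree two which equals $1$ at $q=0,\infty$, so there are exactly two of them on the cylinder. They stay at bounded distance from $a$. As $s$ tends to $0$ or $1$ they tend to $a$, and the critical values tend to $e^a$. More precisely, for $s\to0$ the logarithms of the critical values are
\begin{equation}\label{e_values}
a\pm2\sqrt{s\Lambda}+O(s).
\end{equation}

Far from the geodesic, $F_{a,s}$ has a logarithm which is continuous in $(a,s)$ and is $C^1$-close to $0$ on one side and to $2\pi is$ on the other. Take a long subcylinder around the geodesic, which we call a window, and replace $e^w$ by $e^wF_{a,s}$ in it. Near the two ends of the window we multiply the logarithm by a slowly varying cutoff function, so that the map is still an orientation-preserving local diffeomorphism there and agrees with $e^w$ outside the window. For $s=0$ nothing changes. For $s=1$ the map near one end becomes $\exp(w+2\pi i\chi)$, with $\chi$ going from $1$ to $0$. This lengthens or shortens the cylinder by one grafting, and we may assume that it lengthens it by replacing $\Lambda$ with $-\Lambda$.

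For $n$ large there is room in $\tau_n$ for $m$ disjoint windows. Using independent parameters $(a_j,s_j)$ in each of them we get a map
\[
Z_n:\big(S^1\times(0,1)\big)^m\to\M_{k,\rho}.
\]
If some of the $s_j$ tend to $0$ or $1$, then the developing pairs converge away from the corresponding points $a_j$ to a structure with fewer branch points. This limit is unbranched only at the corners $s\in\{0,1\}^m$, where it is $\tau_{n+s_1+\dots+s_m}$. By Lemma \ref{l_limits} the map $Z_n$ is proper. Its domain is an oriented $k$-manifold and its target is an oriented $2k$-manifold, so intersection with $Z_n$ defines a class in $H^k(\M_{k,\rho};\Z)$.

\smallskip
\emph{The cycles.} Choose on $\tau_n$ disjoint parallel oriented simple closed curves $c_1,\dots,c_m$, each crossing the cylinder exactly once along a straight segment. Choose also a conformal metric which equals $|dw|$ on the cylinder. For small $r>0$, bubble along $m$ geodesic segments of length $2r$, the $i$-th of which has its midpoint on $c_i$ and an arbitrary direction. This defines a map
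\[
T_{n,r}:(S^1\times S^1)^m\to\M_{k,\rho},
\]
whose homology class $T_n$ does not depend on $r$.

\smallskip
\emph{The intersections.} Let $n$ be large and terminal, and let $n'\geq n$. Suppose that $T_{n,r}$ meets $Z_{n'}$ for a sequence $r\to0$, and pass to a subsequence along which all the parameters converge. By Remark \ref{r_joukowski} and Lemma \ref{l_limits} the limit of the structures in $Z_{n'}$ is $\tau_n$. Since $n$ is terminal, this forces $n'=n$ and $s\to(0,\dots,0)$. In particular
\begin{equation}\label{e_zero}
Z_{n'}\cdot T_n=0\qquad\text{for }n'>n.
\end{equation}

Now let $n'=n$. The limit identification in Lemma \ref{l_limits} is an automorphism of $\tau_n$ isotopic to the identity, so it is the identity. Hence for small $r$ each window contains exactly one bubble of $T_{n,r}$ at any intersection point. Near the corner $s=0$ the structures $Z_n(a,s)$ are also bubblings of $\tau_n$ along short arcs, by Lemma \ref{l_smallbubbles}. If two such bubblings are equal, then they have the same branch values, so the arcs have the same endpoints; the converse is Remark \ref{r_joukowski}. By Theorem \ref{t_facts}(1) we can thus compute the intersection number in the coordinates given by the endpoints.

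Record the endpoints $w_1,w_2$ of an arc by
\[
(x,\varepsilon)=\Big(\frac{w_1+w_2}2,\ \Big(\frac{w_1-w_2}2\Big)^2\Big).
\]
The $i$-th bubble of $T_{n,r}$ describes the surface $\{x\in c_i,\ |\varepsilon|=r^2\}$. By \eqref{e_values} the $j$-th window of $Z_n$ describes the surface $x=a_j+O(s_j)$, $\varepsilon=4s_j\Lambda(1+o(1))$. These two surfaces have intersection number $\pm1$, with the same sign for all $i$ and $j$. There are $m!$ ways of distributing the bubbles among the windows, and they all contribute with the same sign because the factors have even dimension. Therefore
\begin{equation}\label{e_diag}
Z_n\cdot T_n=\pm\, m!\neq0 .
\end{equation}

By \eqref{e_zero} and \eqref{e_diag} the classes $T_n$, for $n$ large and terminal, are linearly independent: in a linear relation, pair with $Z_n$ for the largest $n$ which occurs. Finally they all lie in the same component. Indeed the bubblings of $\tau_n$ along $m$ short disjoint arcs form a connected family, and by Lemma \ref{l_smallbubbles} the connected set $Z_n$ contains such bubblings of both $\tau_n$ and $\tau_{n+1}$.
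\end{proof}

Theorems \ref{t_spheres} and \ref{t_homology}, together with Theorem \ref{t_facts}(2), prove parts (1) and (2) of Theorem \ref{t_main}. A quasi-Fuchsian representation lifts to $\slc$, and for it $\M_{k,\rho}$ is connected for every even $k>0$ by \cite[Theorem 1.1]{CDF}. This gives the last assertion of Theorem \ref{t_main}, and the following answer to the question in the introduction.

\begin{corollary}
Let $\rho$ be quasi-Fuchsian and let $k>0$ be even. Then $\pi_2(\M_{k,\rho})$ contains $\Z^{2g}$ and $H_k(\M_{k,\rho};\Q)$ is infinite-dimensional. In particular $\M_{k,\rho}$ is not a $K(\pi,1)$.
\end{corollary}

\end{document}
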